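\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dist}{\mathrm{dist}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\str}{\mathrm{str}}
\newcommand{\hgt}{\mathrm{ht}}
\newsavebox{\algsave}
\newenvironment{algbox}
 {\par\medskip\noindent\begin{lrbox}{\algsave}\begin{minipage}{0.97\linewidth}}
 {\end{minipage}\end{lrbox}\fbox{\usebox{\algsave}}\par\medskip}

\title{Fewer Low-Stretch Spanning Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every weighted connected graph on $n$ vertices has $\lceil n/\log n\rceil$
spanning trees, each of average stretch $O(\log n)$, such that the stretch of
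every individual pair of vertices, averaged over the trees, is also
$O(\log n)$. Both the stretch and the number of trees are optimal up to
constant factors. More generally, for every $h$, the best expected stretch that
can be guaranteed with $h$ spanning trees is $\Theta(\log n+n/h)$. Earlier
constructions of logarithmic stretch used $m$ spanning trees, where $m$ is the
number of edges, or $O(n\log n)$ trees that need not be subgraphs.

Our main tool is a single spanning tree that has optimal average stretch and
also obeys prescribed worst-case limits on the stretch of individual edges or
balls. The limits are arbitrary, provided that their reciprocals have a small
constant sum.
\end{abstract}

\section{Introduction}\label{sec:intro}

Consider a connected graph $G=(V,E,w)$ with $n\ge2$ vertices, $m$ edges and
positive weights, and give each edge the length $d(e)=1/w(e)$. A spanning tree
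$T$ replaces an edge $e=(u,v)$ by a path of length $\dist_T(u,v)$. The
\emph{stretch} of $e$ is $\dist_T(u,v)/d(e)$, and the \emph{average stretch} of
$T$ is the mean of this ratio over $E$.

Alon, Karp, Peleg and West~\cite{AKPW} found trees of average stretch
$\exp(O(\sqrt{\log n\log\log n}))$ and proved that $\Omega(\log n)$ can be
necessary. Elkin, Emek, Spielman and Teng~\cite{EEST} obtained the first
polylogarithmic bound, $O(\log^2n\log\log n)$, with a tree whose radius is at
most $2\sqrt e$ times that of $G$. Abraham, Bartal and Neiman~\cite{ABN} and
Abraham and Neiman~\cite{AN} brought the bound down to $O(\log n\log\log n)$.
Hajiaghayi~\cite{Haj} recently reached the optimal $O(\log n)$. For trees that
dominate the metric of $G$ without being subgraphs, this bound had been proved
by Fakcharoenphol, Rao and Talwar~\cite{FRT}, following
Bartal~\cite{Bartal1,Bartal2}.

A tree of low average stretch may still treat some edges very badly. Many
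applications therefore need a collection of trees $T_1,\dots,T_h$ that share the
burden, so that \emph{every} edge has low stretch in a random member of the
collection. Such a collection exists by the minimax theorem~\cite{AKPW}, and its
size $h$ governs the cost of storing it, sampling from it, or trying all of its
members. Charikar, Chekuri, Goel, Guha and Plotkin~\cite{CCGGP} showed that
$O(n\log n)$ trees suffice if they need not be subgraphs. For spanning trees,
Hajiaghayi~\cite{Haj} obtains $h\le m$. He raises the question of smaller
collections, and shows that for the dual notion of congestion
$\Omega(m/\log n)$ trees can be necessary.

We determine the answer for stretch. Write $\diam_H(U)$ for the largest distance
in $H$ between two vertices of $U$.

\begin{theorem}[Few Low-Stretch Spanning Trees]\label{thm:main}
For every weighted connected graph $G$ and vertex $x_0$ there is a sequence
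$T_1,T_2,\dots$ of spanning trees with the following properties.
\begin{enumerate}
\item Every $T_i$ has average stretch $O(\log n)$, and
$\dist_{T_i}(x_0,v)\le 2\,\dist_G(x_0,v)$ for all $v\in V$.
\item For every $h\ge1$ and every nonempty $U\subseteq V$,
\[
\frac1h\sum_{i=1}^{h}\diam_{T_i}(U)\ \le\
O\Big(\log n+\frac nh\Big)\,\diam_G(U).
\]
\end{enumerate}
For rational weights, the first $h$ trees can be computed deterministically in
time polynomial in $h$ and the size of the input.
\end{theorem}

Taking $U=\{u,v\}$ and $h=\lceil n/\log n\rceil$, we get expected stretch
$O(\log n)$ for every pair from the uniform distribution on $h$ trees. The bound
$O(\log n+n/h)$ is optimal for every $h$ (Corollary~\ref{cor:tight}). The bound
$O(\log n)$ on the average stretch of one tree is due to~\cite{Haj}. Our
contribution is the second property, together with the strengthening of the
one-tree theorem on which it rests (Theorem~\ref{thm:budget}). We do not match
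the nearly linear running times of~\cite{EEST,AN}.

\subsection{Applications}

\subsubsection{The Tree--Edge Game}

In the game of~\cite{AKPW}, one player picks a spanning tree, the other picks an
edge, and the first pays essentially the stretch of that edge. By
Theorem~\ref{thm:main}, the tree player can limit the expected payment to
$O(\log n)$ using $\log_2 n-\log_2\log_2 n+O(1)$ random bits. By
Corollary~\ref{cor:tight}, this number of bits is optimal up to an additive
constant.

\subsubsection{Communication Cost Spanning Trees}

Given requirements $c(u,v)\ge0$, the problem of Hu~\cite{Hu} asks for a spanning
tree minimizing $\sum c(u,v)\dist_T(u,v)$. Our first $\lceil n/\log n\rceil$
trees are chosen without knowledge of $c$. By averaging, for every $c$ one of
them is an $O(\log n)$-approximate solution. No asymptotically shorter list has
this property. Indeed, given $h<n$ spanning trees of the unit cycle, put
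requirement $1$ on each edge that one of them omits. Every listed tree then
costs at least $n-1$, while the optimum is at most $h$.

\subsubsection{Probabilistic Tree Metrics}

Every finite metric is the metric of a weighted complete graph. Hence
Theorem~\ref{thm:main} also reduces the $O(n\log n)$ trees of~\cite{CCGGP} to
$O(n/\log n)$. This is optimal even if Steiner vertices are allowed, because
every tree that dominates the cycle stretches one of its edges by
$\Omega(n)$~\cite{RR}.

\subsection{Our Techniques}

Over $n/\log n$ trees, each edge may accumulate a total stretch of $O(n)$, and a
single tree can use up this allowance. We therefore need trees that are
\emph{certain} to spare the edges whose allowance is running out. We construct
such trees, and choose them one after another with a scalar version of the
barrier method of Batson, Spielman and Srivastava~\cite{BSS}. To remove the
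dependence on $m$, we keep accounts for $n-1$ balls instead of $m$ edges.

Each tree is built from petals. These were introduced by Abraham and
Neiman~\cite{AN}, together with the device of halving the lengths along a
highway, and they descend from the cones of~\cite{EEST} and the ball growing
of~\cite{Awerbuch}. As in~\cite{Haj}, every subproblem carries a protected
shortest path, the rate at which we cut grows geometrically, and the cuts are
paid for by the entropy of the recursive partition. Our rule for choosing petals
and its analysis are different, and we give complete proofs.

The new feature is that at each scale some sets are \emph{locked} and may not be
cut. A petal is normally chosen from a window of radii that can be $\log n$ times
narrower than the current scale. The locked sets may block that whole window. We
let the petal grow past them, at a price of $\log n$ times the fraction of the
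scale that they occupy. These fractions sum to a constant over all scales, so
the total price is an additive $O(\log n)$.

\subsection{The Structure of the Paper}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:family} states the
theorem on trees with stretch budgets, derives Theorem~\ref{thm:main} from it,
and gives the lower bound. Section~\ref{sec:petal} develops the decomposition.
Section~\ref{sec:budget} uses it to prove the theorem on budgets.
Section~\ref{sec:conclusion} lists open questions.

\section{Preliminaries}\label{sec:prelim}

Loops and parallel edges are allowed. We write $\log n$ for
$\lceil\log_2n\rceil$ and $\ln$ for the natural logarithm. All implied constants
are absolute.

For $X\subseteq V$, the subgraph induced on $X$ is $G(X)$, and $\dist_X$ is the
distance in $G(X)$. The set $B_X(v,r)$ consists of the $u\in X$ with
$\dist_X(u,v)\le r$.

A function $f$ on $X$ is \emph{$L$-Lipschitz} if
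$|f(u)-f(v)|\le L\,\dist_X(u,v)$ for all $u,v\in X$. For a nonnegative function
$\mu$ on vertices, $\mu(S)=\sum_{v\in S}\mu(v)$.

A \emph{test set} is a nonempty set $A_j\subseteq V$ with a number $r_j>0$ such
that $G(A_j)$ is connected and has diameter at most $r_j$. Its \emph{stretch} in
a spanning tree $T$ is
\[
\str_T(j)=\diam_T(A_j)/r_j .
\]
For example, the two endpoints of an edge $e$ form a test set with $r_j=d(e)$.

\section{Families of $O(n/\log n)$ Spanning Trees}\label{sec:family}

\subsection{Trees with Stretch Budgets}

The following theorem is proved in Sections~\ref{sec:petal}
and~\ref{sec:budget}.

\begin{theorem}[Stretch Budgets]\label{thm:budget}
There is a constant $K$ for which the following holds. Let $x_0\in V$, and
consider at most $n^2$ test sets, with weights $a_j\ge0$ and budgets $t_j>0$
such that $\sum_j1/t_j\le1$. Then $G$ has a spanning tree $T$ with
\begin{enumerate}
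\item[(a)] $\dist_T(x_0,v)\le2\,\dist_G(x_0,v)$ for all $v\in V$,
\item[(b)] $\str_T(j)\le K t_j$ for all $j$, and
\item[(c)] $\sum_ja_j\,\str_T(j)\le K\log n\sum_ja_j$.
\end{enumerate}
For rational input, $T$ can be found deterministically in polynomial time.
\end{theorem}

Part (b) is tight for the edges of the unit cycle with $t_j=n$. Applying (c)
with weights $1/t_j$ would give (b) only with an extra factor of $\log n$.
Avoiding this factor is what takes us from $n$ trees to $n/\log n$.

We will use test sets obtained from the farthest-first ordering of
Gonzalez~\cite{Gonzalez}. Choose $v_1$ arbitrarily. For $2\le j\le n$, let $v_j$
be a vertex farthest from $\{v_1,\dots,v_{j-1}\}$, and let $\rho_j$ be its
distance from that set. Then $\rho_2\ge\dots\ge\rho_n>0$, and we put
$\rho_{n+1}=0$. Define
\begin{equation}\label{eq:balls}
A_j=B_V(v_j,3\rho_j),\qquad r_j=6\rho_j\qquad(2\le j\le n).
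\end{equation}

\begin{lemma}[Covering by Balls]\label{lem:balls}
If $|U|\ge2$, then $U\subseteq A_j$ for some $j$ with $r_j\le12\,\diam_G(U)$.
\end{lemma}

\begin{proof}
Let $u,u'\in U$ be at distance $\Delta=\diam_G(U)$, and let $k\ge1$ be least
with $\rho_{k+1}<\Delta/2$. Each of $u,u'$ is at distance less than $\Delta/2$
from one of $v_1,\dots,v_k$. These two vertices must be distinct; call them
$v_i$ and $v_j$, with $i<j\le k$. Then
\[
\Delta/2\le\rho_k\le\rho_j\le\dist_G(v_i,v_j)<2\Delta .
\]
Every vertex of $U$ is within $3\Delta/2\le3\rho_j$ of $v_j$, and
$r_j=6\rho_j<12\Delta$.
\end{proof}

\subsection{A Barrier Algorithm}

Assign every edge that is not a loop to a ball that Lemma~\ref{lem:balls}
provides for its two endpoints. Let $m_j$ be the number of edges assigned to
$A_j$. In the algorithm below, $g_j$ is the unused allowance of $A_j$.

\begin{algbox}
$(T_1,\dots,T_h)=\mathtt{TreeFamily}(G,x_0,h)$
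\begin{enumerate}
\item Set $L=K\log n$, and set $g_j=2Kn$ for $2\le j\le n$.
\item For $i=1,\dots,h$:
\begin{enumerate}
\item Add $4L$ to every $g_j$.
\item Let $T_i$ be the tree of Theorem~\ref{thm:budget} for the test
sets~\eqref{eq:balls}, with
\[
t_j=\frac{g_j}{2K},\qquad a_j=\frac{g_j^{-2}}{\sum_l g_l^{-2}}+\frac{m_j}{m}.
\]
\item Subtract $\str_{T_i}(j)$ from $g_j$, for every $j$.
\end{enumerate}
\end{enumerate}
\end{algbox}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We claim that between iterations all $g_j$ are positive and
$\sum_j1/g_j\le1/(2K)$. This holds at the start. Assume that it holds before
iteration $i$, and let $g_j$ denote the values after Step 2(a). Then
$\sum_j1/t_j\le1$, so Theorem~\ref{thm:budget} applies.

Write $\sigma_j=\str_{T_i}(j)$. By part (b), $\sigma_j\le g_j/2$, so the new
values $g_j-\sigma_j$ are positive. As $\sum_ja_j\le2$, part (c) gives
\begin{equation}\label{eq:two}
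\sum_j\frac{\sigma_j}{g_j^2}\le2L\sum_j\frac1{g_j^2}
\qquad\text{and}\qquad
\sum_j\frac{m_j}{m}\,\sigma_j\le2L .
\end{equation}
Using $\sigma_j\le g_j/2$ and the first of these inequalities,
\[
\sum_j\frac1{g_j-\sigma_j}
\le\sum_j\Big(\frac1{g_j}+\frac{2\sigma_j}{g_j^2}\Big)
\le\sum_j\Big(\frac1{g_j}+\frac{4L}{g_j^2}\Big)
\le\sum_j\frac1{g_j-4L}.
\]
The last sum is the value before the iteration, so the claim follows.

Since $g_j$ is positive after $h$ iterations,
$\sum_{i\le h}\str_{T_i}(j)<2Kn+4Lh$. For $|U|\ge2$, Lemma~\ref{lem:balls} now
gives
\[
\sum_{i\le h}\diam_{T_i}(U)\le12\,(2Kn+4Kh\log n)\,\diam_G(U),
\]
which is the second property. An edge assigned to $A_j$ has stretch at most
$12\sigma_j$ in $T_i$. So by~\eqref{eq:two} the average stretch of $T_i$ is at
most $24L$. The bound on distances from $x_0$ is part (a).

Finally, each $g_j$ is an integer minus a sum of tree distances divided by
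$r_j$. All inputs to Theorem~\ref{thm:budget} therefore have polynomial size.
\end{proof}

\begin{corollary}[Optimal Trade-off]\label{cor:tight}
Let $F(n,h)$ be the least $\alpha$ such that every weighted connected graph on
$n\ge3$ vertices has a distribution on at most $h$ spanning trees under which
every edge has expected stretch at most $\alpha$. Then
$F(n,h)=\Theta(\log n+n/h)$.
\end{corollary}

\begin{proof}
The upper bound is Theorem~\ref{thm:main}. The bound $\Omega(\log n)$ holds for
distributions of any size~\cite{AKPW}. On the unit cycle, some tree has
probability at least $1/h$, and the edge that it omits has stretch $n-1$. Hence
$F(n,h)\ge(n-1)/h$.
\end{proof}

\section{Petal Decomposition}\label{sec:petal}

We first describe a way of cutting a graph that controls distances however the
cuts are chosen. We then give a rule for choosing them.

\begin{definition}[Frame]
A \emph{frame} is a triple $(X,Q,D)$, where $G(X)$ is connected, $Q$ is a path
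in $G(X)$ starting at a vertex $x$ called the \emph{root}, and $D$ is a
$1$-Lipschitz function on $X$ whose value at each $q\in Q$ is the length of $Q$
from $x$ to $q$. The \emph{depth} and \emph{slack} of $v\in X$ are
\[
z(v)=\min_{q\in Q}\big(D(q)/2+\dist_X(q,v)\big),\qquad s(v)=z(v)-D(v)/2 .
\]
\end{definition}

We often refer to a frame by its vertex set. Since $D$ is $1$-Lipschitz, $Q$ is
a shortest path in $G(X)$. The depth is $1$-Lipschitz and equals $D/2$ on $Q$.
The slack is $\frac32$-Lipschitz, vanishes on $Q$, and satisfies
\begin{equation}\label{eq:slack}
s(v)\ge\tfrac12\dist_X(v,Q).
\end{equation}

A \emph{stem} of a vertex $p\in X-Q$ is a shortest path $P$ in $G(X)$ to $p$
from a vertex $p_0\in Q$ that attains the minimum defining $z(p)$. Along $P$ the
depth grows at unit rate. The slack therefore grows at a rate between $\frac12$
and $\frac32$.

\begin{definition}[Petal]
For a stem $P$ from $p_0$ to $p$ and a \emph{threshold}
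$\theta\in(z(p_0),z(p)]$, let
\[
\varphi_P(v)=\max_{q\in P}\big(2z(v)-z(q)-2\,\dist_X(q,v)\big),\qquad
S_P(\theta)=\{v\in X:\varphi_P(v)\ge\theta\}.
\]
We call $S_P(\theta)$ a \emph{petal}. Its \emph{height} $\hgt_P(\theta)$ is
obtained by linear interpolation from the values $\hgt_P(z(q))=s(q)$, $q\in P$.
\end{definition}

The function $\varphi_P$ is $4$-Lipschitz. The function $\hgt_P$ vanishes at
$z(p_0)$, and its slopes lie in $[\frac12,\frac32]$.

\begin{proposition}[Cutting a Petal]\label{pro:cut}
Let $S=S_P(\theta)$. Let $x'$ be the first vertex of $P$ with $z(x')\ge\theta$,
and let $Q'$ be the part of $P$ from $x'$ on. Then $S\cap P=Q'$, and:
\begin{enumerate}
\item $(X-S,Q,D)$ is a frame, with the same depths and slacks as in $X$.
\item $(S,Q',\dist_S(x',\cdot))$ is a frame. Its slack $s'$ satisfies
$s'(v)\le s(v)-\hgt_P(\theta)$.
\end{enumerate}
\end{proposition}

\begin{proof}
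For $q,q'\in P$ we have $\dist_X(q,q')=|z(q)-z(q')|$. It follows that
$\varphi_P=z$ on $P$, and so $S\cap P=Q'$. For $v\in Q$ and $q\in P$,
\[
2z(v)=D(v)\le D(p_0)+\dist_X(p_0,q)+\dist_X(q,v)=z(p_0)+z(q)+\dist_X(q,v).
\]
Thus $\varphi_P\le z(p_0)<\theta$ on $Q$, and $S$ avoids $Q$. If $u$ lies on a
stem of $v$, then $z(v)=z(u)+\dist_X(u,v)$, which implies
$\varphi_P(v)\ge\varphi_P(u)$. So the stems of vertices outside $S$ avoid $S$.
This proves the first claim.

Let $v\in S$, and let $q\in P$ attain the maximum in $\varphi_P(v)$, so that
\begin{equation}\label{eq:witness}
z(v)\ge\tfrac12\big(\theta+z(q)\big)+\dist_X(q,v).
\end{equation}
As $z$ is $1$-Lipschitz, \eqref{eq:witness} remains true when $v$ is replaced by
any vertex of a shortest path from $q$ to $v$. That path therefore lies in $S$,
and in particular $q\in Q'$. Hence $G(S)$ is connected. Since $Q'$ is a shortest
path, we obtain a frame, and its depth $z'$ satisfies
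\begin{equation}\label{eq:newdepth}
z'(v)\le\tfrac12\big(z(q)-z(x')\big)+\dist_X(q,v)
\le z(v)-\tfrac12\big(\theta+z(x')\big).
\end{equation}
Using $\dist_S(x',v)\ge D(v)-D(x')$, we get
\[
s'(v)\le s(v)-s(x')+\tfrac12\big(z(x')-\theta\big)\le s(v)-\hgt_P(\theta),
\]
where the last step holds because $\hgt_P$ has slope at least $\frac12$.
\end{proof}

We call $X-S$ the \emph{remainder}. The \emph{bridge} of the cut is the edge
$(y,x')$ of $P$ that precedes $x'$. Suppose that we keep cutting petals from the
resulting frames until every frame consists only of its path. These paths and
the bridges form a spanning tree of $G(X)$, which we call a \emph{petal tree}.
Its restriction to any frame that arose along the way is a petal tree of that
frame.

\begin{proposition}[Distances in Petal Trees]\label{pro:tree}
Every petal tree $T$ of $(X,Q,D)$ contains $Q$, and for all $u,v\in X$,
\begin{gather}
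\dist_T(x,v)\le2z(v),\qquad \dist_T(v,Q)\le12\,s(v),\label{eq:root}\\
\dist_T(u,v)\le24\big(s(u)+s(v)\big)+\dist_X(u,v).\label{eq:pair}
\end{gather}
\end{proposition}

\begin{proof}
The path $Q$ always stays in the remainder, so $T$ contains it. We
prove~\eqref{eq:root} by induction on $|X|$; it is clear if $X=Q$. Let $S$ be
the first petal cut, with bridge $(y,x')$. By induction, \eqref{eq:root} holds
on $X-S$, and in particular for $y$.

Let $v\in S$, take $q$ as in~\eqref{eq:witness}, and put $\ell=z(q)-z(y)$ and
$\rho=\dist_X(q,v)$. By induction and~\eqref{eq:newdepth},
\[
\dist_T(y,v)\le z(x')-z(y)+2z'(v)\le\ell+2\rho .
\]
Since $\theta>z(y)$, \eqref{eq:witness} gives $z(v)-z(y)\ge\ell/2+\rho$. This
proves the first inequality for $v$.

For the second, let $\delta=s(v)-s(y)$. From $D(v)-D(y)\le\ell+\rho$ we get
$\delta\ge\rho/2$. From $s(q)-s(y)\ge\ell/2$ and the Lipschitz bound on $s$ we
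get $\delta\ge\ell/2-3\rho/2$. So $\rho\le2\delta$ and $\ell\le8\delta$. Hence
$\dist_T(y,v)\le12\delta$, as required.

To prove~\eqref{eq:pair}, let $u'$ and $v'$ be the vertices of $Q$ closest in
$T$ to $u$ and $v$. Since $Q$ is a shortest path,
\[
\dist_T(u',v')=\dist_X(u',v')\le12s(u)+\dist_X(u,v)+12s(v).
\]
Now add $\dist_T(u,u')$ and $\dist_T(v,v')$.
\end{proof}

\begin{proposition}[Balls in Petals]\label{pro:ball}
Let $P$ be a stem of $v$, and let $0<r\le s(v)/12$. Then $B_X(v,r)$ is contained
in a petal with stem $P$ and height at least $s(v)-6r$.
\end{proposition}

\begin{proof}
Take $\theta=z(v)-4r$. This is a valid threshold because
$z(v)-z(p_0)\ge2s(v)/3$. The claim follows from $\varphi_P(v)=z(v)$, the
Lipschitz bound on $\varphi_P$, and the bound on the slope of $\hgt_P$.
\end{proof}

We now bring in the test sets. Fix a vertex $c_j$ in each $A_j$. A cut
\emph{splits} $A_j$ if $A_j$ is contained in the frame being cut and meets both
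the petal and the remainder. Each set is split at most once. The \emph{cost} of
splitting $A_j$ is $a_js(c_j)/r_j$, where $s$ is the slack in the frame being
cut.

The next procedure is given a positive function $\mu$ on the vertices, a number
$\lambda>0$, and two collections of test sets, called \emph{locked} and
\emph{active}. We put $b=\sum_{j\text{ locked}}r_j$, and we assume that
\begin{equation}\label{eq:mass}
\mu(v)\ge\sum_{j\text{ active},\ c_j=v}a_j\qquad\text{for all }v .
\end{equation}

\begin{algbox}
$\mathtt{Carve}((X,Q,D),\mu,\lambda)$

\smallskip
Set $\omega=\lambda+b$, $J=\lceil\omega/\lambda\rceil$,
$\nu(v)=\mu(v)(1+s(v)/\lambda)$, and $Y=X$.
\begin{enumerate}
\item In the frame $Y$, fix one stem for each vertex of $Y-Q$. Over these stems
and all their thresholds, find $(P,\theta_0)$ maximizing the \emph{score}
$\nu(S_P(\theta_0))\,e^{\hgt_P(\theta_0)/\lambda}$. If $Y=Q$, or if the maximum
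is less than $\nu(Y)e^{16\omega/\lambda}$, output $Y$ and stop.
\item Call a real number \emph{free} if it lies outside
$[\min_{A_j}\varphi_P,\max_{A_j}\varphi_P]$ for every locked $A_j\subseteq Y$.
For $l=0,\dots,J-1$, let $\theta'_l$ be the largest number for which the free
points of $[\theta'_l,\theta_l]$ have measure $\lambda$, and set
$\theta_{l+1}=\theta'_l-4\lambda$.
\item Choose $l<J$ with $\nu(S_P(\theta_{l+1}))\le e^{15}\nu(S_P(\theta_l))$.
Then choose a free $\theta\in[\theta'_l,\theta_l]$ that minimizes the total cost
of the active sets with $r_j\le\lambda$ that are split by $S_P(\theta)$.
\item Cut $S_P(\theta)$ from $Y$ and output its frame. Replace $Y$ by the
remainder and return to Step 1.
\end{enumerate}
\end{algbox}

The maximum in Step 1 exists, since for each stem it is attained at one of the
finitely many values of $\varphi_P$.

\begin{lemma}[Carving]\label{lem:carve}
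$\mathtt{Carve}$ partitions $X$ into frames and splits no locked set. The active
sets that it splits have total cost $O(\nu(X))$. Every output frame $Z$, with
its own slack $s_Z$, satisfies
\begin{equation}\label{eq:decay}
\mu\big(B_Z(v,s_Z(v)/12)\big)\le
\nu(Z)\exp\Big(\frac{16\omega-s_Z(v)/2}{\lambda}\Big)
\qquad\text{for all }v\in Z .
\end{equation}
\end{lemma}

\begin{proof}
We first check that Steps 2 and 3 can be carried out. On a test set
$A_j\subseteq Y$, the function $\varphi_P$ varies by at most $4r_j$. So the
points that are not free have measure at most $4b$, and
\[
\theta_0-\theta_J\le5\lambda J+4b\le10\omega .
\]
Since we did not stop in Step 1, $\hgt_P(\theta_0)\ge16\omega$. Therefore
$\theta_0-z(p_0)\ge32\omega/3>10\omega$, and every point of
$[\theta_J,\theta_0]$ is a valid threshold. The height varies by at most
$15\omega$ on this interval. By the maximality of the score,
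\[
\nu(S_P(\theta_J))\le e^{15\omega/\lambda}\nu(S_P(\theta_0))
\le e^{15J}\nu(S_P(\theta_0)),
\]
so the index $l$ exists. A free threshold splits no locked set.

To bound the cost, draw $\theta$ uniformly from the free points of
$[\theta'_l,\theta_l]$. An active set $A_j\subseteq Y$ with $r_j\le\lambda$ is
split with probability at most $4r_j/\lambda$. It can be split only if
$\varphi_P(c_j)\ge\theta'_l-4\lambda$, that is, only if
$c_j\in S_P(\theta_{l+1})$. By~\eqref{eq:mass}, the expected cost of these sets
is at most $4\nu(S_P(\theta_{l+1}))\le4e^{15}\nu(S_P(\theta_l))$. The petal that
we remove contains $S_P(\theta_l)$, and the removed petals are disjoint. So
these costs sum to at most $4e^{15}\nu(X)$. An active set with $r_j>\lambda$
costs at most $a_js(c_j)/\lambda$, and all such sets together cost at most
$\nu(X)$.

It remains to prove~\eqref{eq:decay}. We have $\mu\le\nu$, so we may assume
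$s_Z(v)>0$. Write $B=B_Z(v,s_Z(v)/12)$. If $Z$ is the last remainder, then by
Proposition~\ref{pro:ball} the ball $B$ lies in a petal of height at least
$s_Z(v)/2$, and~\eqref{eq:decay} follows from the stopping rule.

Otherwise $Z=S_P(\theta)$ was cut from some $Y$, and
$B\subseteq B_Y(v,s_Z(v)/12)$. By Propositions~\ref{pro:ball}
and~\ref{pro:cut}, $B$ lies in a petal of $Y$, with the stem fixed for $v$,
whose height is at least
\[
s(v)-s_Z(v)/2\ \ge\ \hgt_P(\theta)+s_Z(v)/2 .
\]
Comparing its score with the maximum,
\[
\nu(B)\,e^{(\hgt_P(\theta)+s_Z(v)/2)/\lambda}
\le\nu(S_P(\theta_0))\,e^{\hgt_P(\theta_0)/\lambda}
\le\nu(Z)\,e^{(\hgt_P(\theta)+15\omega)/\lambda},
\]
which implies~\eqref{eq:decay}.
\end{proof}

\section{Meeting the Budgets}\label{sec:budget}

We now prove Theorem~\ref{thm:budget}. Replacing $t_j$ by $2\min(t_j,n^2)$
preserves the condition $\sum_j1/t_j\le1$ and at most doubles each budget. We
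may therefore assume that $1\le t_j\le2n^2$.

Fix $\beta=200$ and $\epsilon=1/(64\beta)$. Let $\Lambda=C_0\log n$, where the
integer constant $C_0$ is large enough that
\begin{equation}\label{eq:Lambda}
\Lambda\ge4\beta\big(16+\ln(2n(1+\Lambda))\big).
\end{equation}
The algorithm runs in \emph{phases} $i=0,1,\dots$, with parameters
\[
R_i=\beta^{-i}\max_v\dist_G(x_0,v),\qquad\lambda_i=R_i/\Lambda .
\]
In phase $i$, the set $A_j$ is locked if $t_jr_j\le\epsilon R_i$. It is active
if it is not locked and $r_j\le R_i$. Let $b_i$ be the sum of $r_j$ over the
locked sets. A locked set has $r_j/R_i\le\epsilon/t_j$, and for fixed $j$ these
ratios form a geometric sequence in $i$. Hence
\begin{equation}\label{eq:locked}
b_i\le\epsilon R_i\qquad\text{and}\qquad\sum_i\frac{b_i}{R_i}\le2\epsilon .
\end{equation}

We group the phases into \emph{epochs} of $\log n$ consecutive phases. A set is
active only while $r_j\le R_i<t_jr_j/\epsilon$, and so it is active in $O(1)$
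epochs. For a given epoch, let $I$ index the sets that are active in at least
one of its phases, and define
\[
\mu(v)=\sum_{j\in I,\ c_j=v}a_j+\frac1n\sum_{j\in I}a_j .
\]
If $\sum_{j\in I}a_j=0$, take $\mu\equiv1$ instead; the active sets of such an
epoch cost nothing. In either case~\eqref{eq:mass} holds, and with $M=\mu(V)$ we
have $\mu(v)\ge M/(2n)$ for all $v$.

\begin{algbox}
$T=\mathtt{BudgetTree}(G,x_0)$
\begin{enumerate}
\item Start with the single frame $(V,\{x_0\},\dist_G(x_0,\cdot))$.
\item For $i=0,1,\dots$, until every frame consists only of its path, replace
each frame $X$ by the output of $\mathtt{Carve}(X,\mu,\lambda_i)$. Here $\mu$ is
the function of the current epoch, and the locked and active sets are those of
phase $i$.
\item Return the resulting petal tree.
\end{enumerate}
\end{algbox}

Let $s_i(v)$ be the slack of $v$ in its frame at the start of phase $i$.

\begin{lemma}[Slack Reduction]\label{lem:radius}
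For all $i$ and $v$, $s_i(v)\le R_i$.
\end{lemma}

\begin{proof}
This is clear for $i=0$. If it holds for $i$, then in phase $i$ we have
$\nu(V)\le M(1+\Lambda)$. The ball in~\eqref{eq:decay} contains $v$, so its mass
is at least $M/(2n)$. Therefore
\[
s_{i+1}(v)\le32b_i+2\lambda_i\big(16+\ln(2n(1+\Lambda))\big)
\le\frac{R_i}{2\beta}+\frac{R_i}{2\beta}=R_{i+1},
\]
by~\eqref{eq:locked} and~\eqref{eq:Lambda}.
\end{proof}

By~\eqref{eq:slack}, the algorithm stops at the latest when $R_i$ falls below
half the length of the shortest edge.

\begin{lemma}[Cost of an Epoch]\label{lem:epoch}
The sets that are split during an epoch, while active, have total cost
$O(M\log n)$.
\end{lemma}

\begin{proof}
Let the epoch consist of the phases $i_0,\dots,i_1$. For $i_0\le i\le i_1+1$,
define, using the function $\mu$ of this epoch,
\[
E_i=\sum_v\mu(v)\Big(1+\frac{s_i(v)}{\lambda_i}\Big).
\]
Phase $i$ costs $O(E_i)$ by Lemma~\ref{lem:carve}, and $E_i\le M(1+\Lambda)$ by
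Lemma~\ref{lem:radius}. We must show that the \emph{sum} of the $E_i$ is also
$O(M\log n)$.

Fix $i$ with $i_0<i\le i_1$. Say that $v$ \emph{drops} if
$s_{i+1}(v)<2s_i(v)/\beta$. If $v$ does not drop, then
$s_i(v)/\lambda_i\le\frac12s_{i+1}(v)/\lambda_{i+1}$. Consequently,
\begin{equation}\label{eq:nodrop}
E_i\le M+\tfrac12E_{i+1}+\sum_{v\text{ drops}}\mu(v)\frac{s_i(v)}{\lambda_i}.
\end{equation}
Slacks do not change in a remainder, so every vertex that drops lies in a petal
cut in phase $i$.

Let $S$ be such a petal, with stem $P$, and let $X$ be the frame that contained
it at the start of the phase. Write $s=s_i$, $\lambda'=\lambda_{i-1}$ and
$\omega'=\lambda_{i-1}+b_{i-1}$. The frame $X$ was output in phase $i-1$. So it
satisfies~\eqref{eq:decay} with the parameters $\lambda'$ and $\omega'$, and
with the value $\kappa(X)=\nu(X)$ from that phase. Note that
$\kappa(X)\ge\mu(X)$ and $\sum_X\kappa(X)=E_{i-1}$.

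We show that the dropping vertices of $S$ with large slack have little mass. Let
$\sigma>0$, and let $W_\sigma$ be the set of dropping $v\in S$ with
$\sigma\le s(v)<2\sigma$. By~\eqref{eq:slack} in the frame $S$, each
$v\in W_\sigma$ has a vertex $q_v\in P$ with
\[
\dist_S(q_v,v)\le2s_{i+1}(v)<s(v)/50<\sigma/25 .
\]
As $s$ is $\frac32$-Lipschitz, $0.97\sigma\le s(q_v)\le2.06\sigma$. The slack
grows at rate at least $\frac12$ along $P$, so all the $q_v$ lie on a subpath of
length at most $2.18\sigma$. Take a maximal subset of them with pairwise
distances greater than $\sigma/25$ along $P$. It has at most $56$ members, and
each $v\in W_\sigma$ is within $0.08\sigma\le s(q)/12$ of some member $q$.
Applying~\eqref{eq:decay} in $X$ to these members gives
\[
\mu(W_\sigma)\le56\,\kappa(X)\exp\Big(\frac{16\omega'-\sigma/3}{\lambda'}\Big)
=56\,\mu(S)\exp\Big(-\frac{\sigma-\sigma_0}{3\lambda'}\Big),
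\]
where
\[
\sigma_0=48\omega'+3\lambda'\ln\frac{\kappa(X)}{\mu(S)}\ \ge\ 48\lambda' .
\]
We sum over $\sigma=2^k\sigma_0$ for $k\ge0$, and treat the vertices with
$s(v)<\sigma_0$ separately:
\[
\sum_{v\in S\text{ drops}}\mu(v)s(v)
\le\sigma_0\mu(S)\Big(1+56\sum_{k\ge0}2^{k+1}e^{-16(2^k-1)}\Big)
=O(\sigma_0\mu(S)).
\]
Since $\lambda'=\beta\lambda_i$, there is a constant $C\ge1$ such that
\begin{equation}\label{eq:drop}
\sum_{v\in S\text{ drops}}\mu(v)\frac{s_i(v)}{\lambda_i}
\le C\mu(S)\Big(1+\frac{b_{i-1}}{\lambda_{i-1}}
+\ln\frac{\mu(X)}{\mu(S)}+\ln\frac{\kappa(X)}{\mu(X)}\Big).
\end{equation}

Let $X_i(v)$ be the frame containing $v$ at the start of phase $i$, and put
\[
H_i=\sum_v\mu(v)\ln\frac{\mu(X_i(v))}{\mu(X_{i+1}(v))}\ \ge0 .
\]
We sum~\eqref{eq:drop} over all petals. The inequality
$\ln\xi\le\xi/(4C)+\ln(4C)$ bounds the contribution of the last term by
$E_{i-1}/4+O(M)$. Together with~\eqref{eq:nodrop}, this yields
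\begin{equation}\label{eq:rec}
E_i\le\tfrac12E_{i+1}+\tfrac14E_{i-1}
+O\Big(M+H_i+M\frac{b_{i-1}}{\lambda_{i-1}}\Big).
\end{equation}

Finally, we sum~\eqref{eq:rec} over $i_0<i\le i_1$. There are fewer than
$\log n$ terms. The $H_i$ telescope to at most $M\ln(2n)$, and
$\sum_ib_i/\lambda_i\le2\epsilon\Lambda$ by~\eqref{eq:locked}. Both $E_{i_0}$
and $E_{i_1+1}$ are $O(M\log n)$. Hence
\[
\sum_{i=i_0}^{i_1}E_i\le\frac34\sum_{i=i_0}^{i_1}E_i+O(M\log n),
\]
and the lemma follows.
\end{proof}

\begin{pro\end{proof}}
\end{pro\end{proof}}
\begin{proof}[Proof of Theorem~\ref{thm:budget}]
In the initial frame, $z(v)=\dist_G(x_0,v)$. So (a) follows
from~\eqref{eq:root}.

A set that is never split ends in a frame whose slacks are all zero. It has
stretch at most $1$, by~\eqref{eq:pair}. Suppose now that $A_j$ is split in
phase $i$. We apply~\eqref{eq:pair} to the frame being cut, which contains
$A_j$, and use Lemma~\ref{lem:radius} and the Lipschitz bound on the slack:
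\begin{equation}\label{eq:final}
\diam_T(A_j)\le48\max_{v\in A_j}s_i(v)+r_j
\le\min\big\{48R_i+r_j,\ 48s_i(c_j)+73r_j\big\}.
\end{equation}
The set was not locked, so $R_i<t_jr_j/\epsilon$. Thus
$\str_T(j)\le(48/\epsilon+1)\,t_j$, which proves (b).

If $A_j$ was not active when it was split, then $r_j>R_i$, and
$\str_T(j)\le49$. If it was active, then by~\eqref{eq:final},
$a_j\str_T(j)$ is at most $73a_j$ plus $48$ times the cost of the split. By
Lemma~\ref{lem:epoch}, the splits of active sets in an epoch cost
$O(\log n)\sum_{j\in I}a_j$ in total. Each set is active in $O(1)$ epochs, and
(c) follows.

As for the running time, there are fewer than $n$ cuts, and the number of phases
is $O(\log(n\,d_{\max}/d_{\min}))$, where $d_{\max}$ and $d_{\min}$ are the
extreme edge lengths. A call to Step 1 of $\mathtt{Carve}$ examines at most $n$
stems, each with at most $n$ distinct petals, using shortest-path computations.
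The exponents that occur are $O(\log n)$. It suffices to evaluate the
exponentials within a factor of $2$, as this changes only the constants. All
other quantities are rationals of polynomial size.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Theorem~\ref{thm:main} and Corollary~\ref{cor:tight} settle, up to constant
factors, how expected stretch trades off against the number of spanning trees.
We leave three questions open.

First, can the tree of Theorem~\ref{thm:budget} be found in nearly linear time?
Our procedure compares all petals before each cut, and we have only shown that
it is polynomial.

Second, for congestion $O(\log n)$, the results of~\cite{Haj} place the
worst-case number of trees between $\Omega(m/\log n)$ and $m$. An analogue of
Theorem~\ref{thm:budget} with budgets on the loads of tree edges would close
this gap by the argument of Section~\ref{sec:family}.

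Third, given $q$ different weightings of the edges, is there one spanning tree
whose weighted average stretch is $O(q+\log n)$ under each of them?
Theorem~\ref{thm:budget} gives this when all but a constant number of the
weightings are each supported on a single edge.

\end{document}
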